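\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\length}{{\mathscr L}}
\newcommand{\Bz}{{\mathrm B}_0}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Conditioned Brownian trees: a short proof]{A short proof of the
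  local limit theorem for Brownian trees conditioned to be large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Abraham, Delmas and He found the local limit, as $t\to\infty$, of the
  Brownian continuum random tree conditioned to have population size
  $a_t$ at level $t$. It is the Kesten tree when $a_t$ grows slowly. For
  a moderate growth, it is a backbone which branches at Poisson levels
  and is decorated with Brownian trees. We give a short proof of this
  theorem, for all values of the drift, from basic properties of Brownian
  excursions. It rests on an exact identity: below any level $s<t$, the
  conditioned tree is a tree of the limiting family, conditioned on an
  event whose probability tends to one. The convergence holds in total
  variation, with an explicit bound.

  The decomposition of the Brownian tree along $n$ leaves of a given
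  level follows from the same computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Galton-Watson trees to the Brownian tree}

Condition a Galton-Watson tree to have $a_n\geq 1$ individuals in
generation $n$, and let $n$ go to infinity. For several classes of
offspring distributions the local limit is known, see~\cite{abd,ad19}.
When $a_n$ is small it is the Kesten tree, which has one infinite line of
descent. When $a_n$ grows at a suitable moderate speed, the limit has
infinitely many such lines.

Abraham, Delmas and He~\cite{adh} proved the continuous counterpart for
the Brownian continuum random tree (CRT). This tree $\ct$ is the
genealogy of a Feller diffusion $(Z_t, t\geq 0)$ with branching mechanism
$\beta\lambda^2+2\beta\theta\lambda$, where $\beta>0$ and $\theta\in\R$,
and it is defined under an excursion measure $\N^\theta$. The limits of
the process $Z$ alone had been found by Overbeck~\cite{ov} for
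$\theta=0$. Our aim is to give a short proof of the theorem
of~\cite{adh}. In this introduction we take $\beta=1$ and $\theta=0$, and
write $\N$ for $\N^0$. The rest of the paper treats all values of the
parameters.

\subsection{Local limit of the conditioned tree}

Let $\alpha\geq 0$. Start from a half-line. At each point $h$ of a
Poisson process of rate $\alpha$ on $\R_+$, attach a new half-line at
level $h$ to one of the existing lines, chosen uniformly. On this
backbone, with length measure $\length$, graft the atoms of a Poisson
point measure with intensity $2\length(\rd x)\,\N[\rd T]$. We call the
grafted trees \emph{bushes}, and denote the resulting tree by
$\ct^{\alpha,0}$. There are two regimes for the positive function
$a=(a_t, t>0)$:
\begin{itemize}
\item \textbf{Low (or Kesten) regime:} $a_t=o(t^2)$. The limit
  $\ct^{0,0}$ is the Kesten tree.
\item \textbf{Moderate (or Poisson) regime:} $a_t\sim\alpha t^2$ with
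  $\alpha>0$. The limit is $\ct^{\alpha,0}$.
\end{itemize}
We write $T_s$ for a tree $T$ cut at level $s$. The next statement is
Theorem~\ref{theo:main} in the critical case.

\begin{theo}[Local limit~\cite{adh}, case $\theta=0$]
  \label{theoI:main}
  Assume that $a_t>0$ and $a_t/t^2\to\alpha\in[0,+\infty)$. For every
  $s>0$ and every bounded measurable function $F$, we have:
  \[
    \lim_{t\to\infty}\N\bigl[F(\ct_s)\bigm|Z_t=a_t\bigr]
    =\E\bigl[F(\ct^{\alpha,0}_s)\bigr].
  \]
\end{theo}

The proof in~\cite{adh} has two parts. First, the transition densities of
$Z$ show that the limit is a Doob $h$-transform of $\N$, by a martingale
built from a Bessel function. Then this martingale is expanded in powers
of $Z_s$, and each power is identified through a decomposition of the
tree along $n$ leaves at level $s$. That decomposition is proved by
induction from the one-leaf decomposition of~\cite{dlg05}. The induction
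uses a lemma on length-biased grafting, itself proved by induction, and a
theory of measurable splitting and grafting of pointed trees.

\subsection{An exact representation}

Our proof uses none of these steps. We compute the conditioned law for
finite $t$, see Theorem~\ref{theo:exact} for the general case.

\begin{theo}[Exact representation, case $\theta=0$]
  \label{theoI:exact}
  Let $0<s<t$ and $a>0$, and set $\gamma=a/(t-s)^2$. Under
  $\N[\,\cdot\,|\,Z_t=a]$, the tree $\ct_s$ is distributed as
  $\ct_s^{\gamma,0}$ conditioned on the event that no bush grafted below
  level $s$ reaches level $t$.
\end{theo}

For bounded $\gamma$ this event has probability $1-O(1/t)$, and
Theorem~\ref{theoI:main} follows.

The reason for Theorem~\ref{theoI:exact} is a cancellation of two
factorials. The ancestors of level $t$ form a pure birth process, in
which each line splits at rate $1/(t-h)$ at level $h$. For large $t$, the
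density of $k$ births at given levels below $s$ is thus about
$k!\,t^{-k}$. Given these births, $Z_t$ is a sum of $k+1$ exponential
variables with mean $t-s$. As a function of $k$, its density at $a$ is
proportional to $(a/(t-s))^k/k!$. The product is about $(a/t^2)^k$, which
is the weight of $k$ points in a Poisson process of rate $a/t^2$.

\subsection{Related work}

The ingredients of this argument have a long history. The decomposition
along the left-most line reaching a given level (Lemma~\ref{lem:spine})
is the Brownian form of Geiger's construction~\cite{geiger}.
Time-inhomogeneous skeletons as in Proposition~\ref{prop:skeleton} appear
in~\cite[Section~2.7]{dlg02}, \cite{ew} and~\cite{ffk}; in the last two
works the horizon is sent to infinity under the conditioning on survival,
and a single spine remains. We prove both statements, since we need them
for the whole tree. That conditioning on its limiting size turns a Yule
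process into a Poisson process goes back to Kendall~\cite{kendall}, see
also~\cite{nr}. For the Feller diffusion given $Z_t$, the Poisson
structure of the branching times of the ancestors of level $t$ is known,
see Popovic~\cite{popovic} for the critical case and Burden and
Griffiths~\cite[Theorem~1]{bg}. Finally, Abraham and Delmas~\cite{ad26}
obtain local limits of L\'evy trees by an exact comparison with the
Kesten tree, when the conditioning is on the height, the largest vertex
or the total mass.

What we add is that Kendall's computation, carried out together with the
bushes, gives Theorem~\ref{theoI:exact} and hence the theorem
of~\cite{adh}. We have not found this identity stated elsewhere, although
it can be checked a posteriori from~\cite[Proposition~5.11]{adh}.

\subsection{Outline of the paper}

Section~\ref{sec:not} contains the definitions and the classical facts
that we use. The exact representation is proved in
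Section~\ref{sec:backbone} and the local limit in Section~\ref{sec:limit}.
Section~\ref{sec:compl} is not needed for these proofs. There we recover
the $n$-leaves decomposition and the $h$-transform of~\cite{adh}.

\section{The Brownian CRT and the decorated backbone}
\label{sec:not}

\subsection{Notations}

Fix $\beta>0$. For $\theta\in\R$ and $t>0$, we set:
\[
  c_t=\frac{2\theta}{\expp{2\beta\theta t}-1}
  \quad\text{and}\quad
  \tilde c_t=\frac{2\theta}{1-\expp{-2\beta\theta t}},
\]
with $c_t=\tilde c_t=1/(\beta t)$ if $\theta=0$. These functions satisfy:
\begin{equation}
  \label{eq:c}
  c_t=\expp{-2\beta\theta t}\,\tilde c_t,\qquad
  \frac{\rd}{\rd t}\log\tilde c_t=-\beta c_t,\qquad
  \int_0^t\beta\expp{2\beta\theta h}\,\rd h=\frac1{c_t}\cdot
\end{equation}
If $\theta\geq0$, then $c_t$ decreases to $0$ and $\tilde c_t$ decreases
to $2\theta$ as $t\to\infty$.

Let $\T$ be the Polish space of compact rooted real trees, up to
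root-preserving isometry, with the Gromov-Hausdorff distance. For a tree
$T$, we denote by $H(x)$ the distance from $x\in T$ to the root, by
$H(T)$ the height, and by $\length$ the length measure. We set
$T_s=\{x\in T\colon H(x)\leq s\}$. The \emph{subtrees above level $s$}
are the closures of the connected components of $T\setminus T_s$. To
\emph{graft} $T'$ at $x\in T$ is to identify the root of $T'$ with $x$.
The grafted tree \emph{reaches level $t$} if $H(x)+H(T')\geq t$.

\begin{rem}[Measurability]
  In Sections~\ref{sec:backbone} and~\ref{sec:limit} we only graft on
  finite unions of segments, and for each $\varepsilon>0$ only finitely
  many grafted trees are higher than $\varepsilon$. Discarding the others
  moves the result by at most $\varepsilon$ in $\T$. For finitely many
  trees grafted on prescribed segments, the result is a continuous
  function of the lengths, the positions and the trees. So these
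  constructions define $\T$-valued random variables.
\end{rem}

\subsection{The Brownian CRT}

Let $\theta\geq0$. Under $P_x$, let $X$ be the process
$x+\sqrt{2/\beta}\,B_u-2\theta u$ stopped when it hits $0$, where $B$ is
a standard Brownian motion. Let $\N^\theta$ be the It\^o measure of its
excursions above the running minimum, normalized by~(P1) below. An
excursion $e$ of duration $\sigma$ codes a tree $\ct$, the quotient of
$[0,\sigma]$ by the pseudo-distance $e(u)+e(u')-2\min_{[u,u']}e$.

For a continuous path $f$ stopped at $0$, we set
$\cm(f)=\sum_i\delta_{(h_i,T^i)}$. Here the $T^i$ are the trees coded by
the excursions of $f$ above its running minimum, and $h_i$ is the value
of the minimum during the $i$-th excursion. By the definition of the
coding, for any $u\in(0,\sigma)$ the tree $\ct$ is the segment $[0,e(u)]$
with the atoms of $\cm(e(u+\cdot))$ and $\cm(e(u-\cdot))$ grafted on it.

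We use four classical facts, see~\cite[Chapter~XII]{ry},
\cite[Chapters~1 and~3]{dlg02} and~\cite[Section~4]{dlg05}.
\begin{enumerate}[(P1)]
\item \textbf{It\^o's theorem.} Under $P_x$, the measure $\cm(X)$ is a
  Poisson point measure on $(0,x)\times\T$ with intensity
  $\beta\,\rd h\,\N^\theta[\rd T]$.
\item \textbf{Markov property.} Let $\rho>0$ be a stopping time. Under
  $\N^\theta$, on $\{\rho<\sigma\}$ and given the past, $e(\rho+\cdot)$
  has law $P_{e(\rho)}$.
\item \textbf{Time reversal.} The map $e\mapsto e(\sigma-\cdot)$
  preserves $\N^\theta$.
\item \textbf{Population size.} For $t>0$, let $Z_t$ be the limit as
  $\varepsilon\to0$ of $\beta\varepsilon$ times the number of subtrees
  above level $t-\varepsilon$ which reach level $t$. It exists
  $\N^\theta$-a.e., and is the local time of $e$ at level $t$. We have
  $\N^\theta[H(\ct)\geq t]=c_t$, and $Z_t$ is exponential with rate
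  $\tilde c_t$ under the probability measure:
  \[
    \Q_t=\N^\theta[\,\cdot\,|\,H(\ct)\geq t].
  \]
\end{enumerate}
A fifth one is used only in Remark~\ref{rem:version} and
Section~\ref{sec:compl}.
\begin{enumerate}[(P1),start=5]
\item \textbf{Branching property.} For $s>0$, $Z_s$ is the total mass of
  the local time measure $\Lambda_s$, which is carried by level $s$ and
  determined by $\ct_s$. Given $\ct_s$, the subtrees above level $s$,
  with their roots, form a Poisson point measure with intensity
  $\Lambda_s(\rd x)\,\N^\theta[\rd T]$.
\end{enumerate}

For $\theta<0$, the measure $\N^\theta$ lives on locally compact trees.
As in~\cite{ad12,adh}, it is defined by:
\begin{equation}
  \label{eq:girsanov}
  \N^\theta\bigl[G(\ct_t)\bigr]
  =\N^{|\theta|}\bigl[G(\ct_t)\,\expp{2|\theta|Z_t}\bigr]
  \quad\text{for $t>0$ and measurable $G\geq0$.}
\end{equation}
Properties (P4) and (P5) remain true in this case.

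\subsection{Conditioning on the population size}

Let $0<s<t$. By~(P4), $Z_t$ has the positive density
$q_t(a)=c_t\tilde c_t\expp{-\tilde c_ta}$ on $(0,+\infty)$. Hence there
is at most one version of the conditional law of $\ct_s$ given $Z_t$ such
that $a\mapsto\N^\theta[F(\ct_s)\,|\,Z_t=a]$ is continuous on
$(0,+\infty)$ for all bounded measurable $F$. We always use this version;
Theorem~\ref{theo:exact} shows that it exists. The density
in~\eqref{eq:girsanov} is a function of $Z_t$, so:
\begin{equation}
  \label{eq:sign}
  \N^\theta\bigl[F(\ct_s)\bigm|Z_t=a\bigr]
  =\N^{|\theta|}\bigl[F(\ct_s)\bigm|Z_t=a\bigr].
\end{equation}

\begin{rem}[Agreement with~\cite{adh}]
  \label{rem:version}
  The version used there is
  $\N^\theta[F(\ct_s)\,q_{t-s}(Z_s,a)]/q_t(a)$, where
  $q_{t-s}(x,\cdot)$ is the transition density of $Z$ on $(0,+\infty)$.
  By (P4) and (P5), this density is a mixture of Gamma densities with
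  integer shape and rate $\tilde c_{t-s}$. It is therefore continuous in
  $a$ and at most $\tilde c_{t-s}\ind_{\{x>0\}}$. By dominated
  convergence that version is continuous, so it is the same as ours.
\end{rem}

\subsection{The decorated backbone}
\label{sec:def-backbone}

Let $\theta\geq0$ and $\alpha\geq0$. Let $h_1<h_2<\cdots$ be the points
of a Poisson process on $\R_+$ with intensity
$\alpha\beta\expp{2\beta\theta h}\rd h$, and set $h_0=0$. The backbone
starts with one half-line. At level $h_i$ a new half-line is attached to
one of the $i$ existing lines, chosen uniformly and independently. The
tree $\ct^{\alpha,\theta}$ is obtained by grafting on the backbone the
atoms, called bushes, of a Poisson point measure with intensity
$2\beta\,\length(\rd x)\,\N^\theta[\rd T]$. For $\alpha=0$ this is the
Kesten tree.

Fix $s>0$. Let $\cs$ be the compact tree made of the backbone cut at
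level $s$ and of the entire bushes grafted on this part. Thus
$\cs_s=\ct^{\alpha,\theta}_s$. We write $\P^\alpha$ for the law of this
construction. We write $\P_\bh$ for its law when the branching levels
below $s$ are fixed and equal to:
\[
  \bh=(h_1,\ldots,h_k)\in\Delta_k=\{0<h_1<\cdots<h_k<s\}.
\]
The set $\Delta_0$ is a single point of mass one. By~\eqref{eq:c} and the
density of a Poisson process, we have:
\begin{equation}
  \label{eq:poisson}
  \P^\alpha=\expp{-\alpha/c_s}\sum_{k\geq0}\alpha^k\mu_k,
  \quad\text{where}\quad
  \mu_k=\int_{\Delta_k}\rd\bh\,
  \Bigl(\prod_{i=1}^k\beta\expp{2\beta\theta h_i}\Bigr)\,\P_\bh.
\end{equation}
The measure $\mu_k$ has total mass $c_s^{-k}/k!$.

\section{Backbone decomposition}
\label{sec:backbone}

In this section we assume that $\theta\geq0$.

\subsection{The left-most line reaching level $t$}

\begin{lem}[Spinal decomposition]
  \label{lem:spine}
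  Let $t>0$. Under $\Q_t$, the tree $\ct$ is distributed as the segment
  $[0,t]$ on which are grafted the atoms of a Poisson point measure on
  $(0,t)\times\T$ with intensity:
  \[
    \beta\bigl(1+\ind_{\{h+H(T)<t\}}\bigr)\,\rd h\,\N^\theta[\rd T].
  \]
\end{lem}

\begin{proof}
  Let $\tau$ and $\tau'$ be the first and last times at which $e$ equals
  $t$. We decompose $\ct$ at time $\tau$. By (P2) and (P1), the measure
  $\cm(e(\tau+\cdot))$ is Poisson with intensity
  $\beta\,\rd h\,\N^\theta[\rd T]$, and it is independent of
  $\cm(e(\tau-\cdot))$. By (P3), the latter has the law of
  $\cm'=\cm(e(\tau'+\cdot))$. It remains to show that $\cm'$ is Poisson
  with intensity $\beta\ind_{\{h+H(T)<t\}}\rd h\,\N^\theta[\rd T]$.

  Fix $x\in(0,t)$. Let $\rho_1,\rho_2,\ldots$ be the stopping times at
  which $e$ completes its successive downcrossings from $t$ to $x$.
  Finitely many of them are finite, and the last finite one, $\rho$, is
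  the first visit to $x$ after $\tau'$. We have $\rho=\rho_j$ if and only
  if $\rho_j<\infty$ and $e(\rho_j+\cdot)$ stays below $t$. So (P2)
  gives, for measurable $G\geq0$:
  \[
    \Q_t\bigl[G(e(\rho+\cdot))\bigr]
    =\Bigl(\sum_{j\geq1}\Q_t(\rho_j<\infty)\Bigr)\,
    E_x\bigl[G(X)\ind_{\{\max X<t\}}\bigr].
  \]
  Hence $e(\rho+\cdot)$ has law $P_x(\,\cdot\,|\max X<t)$. The event
  $\{\max X<t\}$ says that $\cm(X)$ has no atom in $\{h+H(T)\geq t\}$.
  Conditioning a Poisson point measure to have no atom in a set restricts
  its intensity to the complement. Since $\cm(e(\rho+\cdot))$ is the part
  of $\cm'$ below level $x$, this part has the required law. Now let $x$
  increase to $t$.
\end{proof}

\subsection{The ancestors of level $t$}

\begin{prop}[Pure birth skeleton]
  \label{prop:skeleton}
  Let $0<s<t$. The following steps produce a tree with law $\Q_t$.
  \begin{enumerate}[(i)]
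  \item Start with one line at level $0$. Independently of the others,
    each line gives birth to new lines at rate $\beta c_{t-h}$ at level
    $h$. Stop all the lines at level $s$.
  \item Graft on these lines the atoms of a Poisson point measure with
    intensity
    $2\beta\ind_{\{H(x)+H(T)<t\}}\length(\rd x)\,\N^\theta[\rd T]$.
  \item Graft at the end of each line an independent tree with law
    $\Q_{t-s}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Split the atoms $(h,T)$ of Lemma~\ref{lem:spine} into three independent
  groups.
  \begin{itemize}
  \item Those with $h<s$ which do not reach level $t$ decorate the line
    $[0,s]$ as in~(ii).
  \item Those with $h\geq s$ form, with the segment $[s,t]$, a tree with
    law $\Q_{t-s}$ as in~(iii). This is Lemma~\ref{lem:spine} for $t-s$.
  \item Those with $h<s$ which reach level $t$ occur at rate
    $\beta c_{t-h}$. Given their levels $h$, they are independent with
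    laws $\Q_{t-h}$.
  \end{itemize}
  Decompose each tree of the third group in the same way, with
  $(s-h,t-h)$ in place of $(s,t)$. It provides a new line from level $h$
  to level $s$, which carries three groups of the same kind. Repeat this
  generation after generation. Each substitution preserves the law of the
  whole tree, and the lines are those of~(i). The birth rate is at most
  $\beta c_{t-s}$, so there are a.s.\ finitely many lines and the
  procedure stops.
\end{proof}

\subsection{The tree conditioned on its population size}

\begin{theo}[Exact representation]
  \label{theo:exact}
  Let $\theta\geq0$ and $0<s<t$, and set
  $\kappa=\tilde c_{t-s}^{\,2}\,\expp{-2\beta\theta t}$. For every $a>0$
  and every non-negative measurable function $F$ on $\T$, we have:
  \begin{equation}
    \label{eq:exact}
    \N^\theta\bigl[F(\ct_s)\bigm|Z_t=a\bigr]
    =\E^{\kappa a}\bigl[F(\cs_s)\bigm|H(\cs)<t\bigr].
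  \end{equation}
\end{theo}

\begin{proof}
  Build $\ct$ under $\Q_t$ as in Proposition~\ref{prop:skeleton}. Let $K$
  be the number of births and $\cR$ the tree obtained after steps (i)
  and~(ii), so that $\ct_s=\cR_s$. Write $\tilde c=\tilde c_{t-s}$. For
  $\bh\in\Delta_k$, we set, using~\eqref{eq:c}:
  \[
    w(\bh)=\exp\Bigl(-\sum_{i=0}^k\int_{h_i}^s\beta c_{t-r}\,\rd r\Bigr)
    =\prod_{i=0}^k\frac{\tilde c_{t-h_i}}{\tilde c}\cdot
  \]

  \emph{The lines.} There are $i$ lines just before the $i$-th birth. So
  on $\{K=k\}$ the birth levels have density
  $k!\,w(\bh)\prod_{i=1}^k\beta c_{t-h_i}$ on $\Delta_k$. Given these
  levels, the parent lines are uniform and independent, as under
  $\P_\bh$.

  \emph{The bushes.} Under $\P_\bh$ and given the backbone, the number of
  bushes reaching level $t$ is Poisson with mean
  $2\beta\int c_{t-H(x)}\,\length(\rd x)$. So the event $\{H(\cs)<t\}$
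  has probability $w(\bh)^2$, whatever the choice of the parent lines.
  Conditioning on it therefore leaves the law of the backbone unchanged,
  and gives the bushes the intensity of step~(ii). Thus, given $\bh$, the
  law of $\cR$ is that of $\cs$ under
  $w(\bh)^{-2}\ind_{\{H(\cs)<t\}}\P_\bh$.

  By~\eqref{eq:c}, we have
  $w(\bh)^{-1}\prod_{i=0}^kc_{t-h_i}
  =\prod_{i=0}^k\tilde c\,\expp{-2\beta\theta(t-h_i)}$. Since $h_0=0$,
  the last two paragraphs give, for measurable $G\geq0$:
  \begin{equation}
    \label{eq:R}
    c_t\,\Q_t\bigl[G(\cR)\ind_{\{K=k\}}\bigr]
    =k!\,\bigl(\tilde c\,\expp{-2\beta\theta t}\bigr)^{k+1}\,
    \mu_k\bigl[G(\cs)\ind_{\{H(\cs)<t\}}\bigr].
  \end{equation}

  \emph{The population at level $t$.} Only the trees of step~(iii) reach
  level $t$. By~(P4), given $\cR$ and $K=k$, the variable $Z_t$ is a sum
  of $k+1$ independent exponential variables with rate $\tilde c$. Its
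  density is $\tilde c^{\,k+1}a^k\expp{-\tilde ca}/k!$. We
  multiply~\eqref{eq:R} by this density and sum over $k$.
  Using~\eqref{eq:poisson}, we get for $a>0$:
  \begin{align*}
    \N^\theta\bigl[F(\ct_s);\,Z_t\in\rd a\bigr]
    &=\kappa\,\expp{-\tilde ca}\sum_{k\geq0}(\kappa a)^k\,
      \mu_k\bigl[F(\cs_s)\ind_{\{H(\cs)<t\}}\bigr]\,\rd a\\
    &=\kappa\,\expp{-\tilde ca+\kappa a/c_s}\,
      \E^{\kappa a}\bigl[F(\cs_s)\ind_{\{H(\cs)<t\}}\bigr]\,\rd a.
  \end{align*}
  Dividing by the same expression with $F=1$ shows that the right-hand
  side of~\eqref{eq:exact} is a version of the conditional law.
  By~\eqref{eq:poisson}, it is continuous in $a$ for bounded $F$.
\end{proof}

\section{Local limit of the conditioned Brownian CRT}
\label{sec:limit}

\subsection{The Kesten and Poisson regimes}

Let $\theta\in\R$ and $\alpha\in[0,+\infty)$. We consider a positive
function $a$ such that, as $t\to\infty$:
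\begin{equation}
  \label{eq:regime}
  a_t=\begin{cases}
    (\alpha+o(1))\,\beta^2t^2&\text{if $\theta=0$},\\
    (\alpha+o(1))\,(2\theta)^{-2}\expp{2\beta|\theta|t}
    &\text{if $\theta\neq0$}.
  \end{cases}
\end{equation}
The next result is \cite[Theorem~5.13]{adh} for $\alpha>0$ and
\cite[Theorem~5.14]{adh} for $\alpha=0$, with an error bound added.

\begin{theo}[Local limit]
  \label{theo:main}
  Let $\beta>0$, $\theta\in\R$, $\alpha\geq0$ and $s>0$, and
  assume~\eqref{eq:regime}. For every bounded measurable function $F$ on
  $\T$, we have:
  \begin{equation}
    \label{eq:main}
    \lim_{t\to\infty}\N^\theta\bigl[F(\ct_s)\bigm|Z_t=a_t\bigr]
    =\E\bigl[F(\ct_s^{\alpha,|\theta|})\bigr].
  \end{equation}
  The convergence holds in total variation. More precisely, compute $c$
  and $\tilde c$ with the parameter $|\theta|$, and set
  $\alpha_t=a_t\,\tilde c_{t-s}^{\,2}\,\expp{-2\beta|\theta|t}$. Then
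  $\alpha_t\to\alpha$, and for $t>s$ and $0\leq F\leq1$:
  \begin{equation}
    \label{eq:bound}
    \Bigl|\N^\theta\bigl[F(\ct_s)\bigm|Z_t=a_t\bigr]
    -\E\bigl[F(\ct_s^{\alpha,|\theta|})\bigr]\Bigr|
    \leq2\beta s\Bigl(1+\frac{\alpha_t}{c_s}\Bigr)c_{t-s}
    +\frac{|\alpha_t-\alpha|}{c_s}\cdot
  \end{equation}
\end{theo}

\begin{proof}
  By~\eqref{eq:sign} we may assume that $\theta\geq0$. We have
  $\tilde c_{t-s}\sim1/(\beta t)$ if $\theta=0$, and
  $\tilde c_{t-s}\to2\theta$ otherwise. So~\eqref{eq:regime} means
  exactly that $\alpha_t\to\alpha$. By Theorem~\ref{theo:exact}, we have
  to compare $\P^{\alpha_t}(\,\cdot\,|\,H(\cs)<t)$ with $\P^\alpha$.

  Removing the conditioning changes the expectation of $F$ by at most
  $\P^{\alpha_t}(H(\cs)\geq t)$. The backbone of $\cs$ has on average
  $1+\alpha_t/c_s$ lines, each of length at most $s$. Bounding a
  probability by the mean number of bushes which reach level $t$, we get:
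  \begin{equation}
    \label{eq:reach}
    \P^{\alpha_t}\bigl(H(\cs)\geq t\bigr)
    \leq2\beta s\,(1+\alpha_t/c_s)\,c_{t-s}.
  \end{equation}
  Next, couple the Poisson processes of branching levels with parameters
  $\alpha_t$ and $\alpha$ so that one contains the other. They differ on
  $(0,s)$ with probability at most $|\alpha_t-\alpha|/c_s$. This
  proves~\eqref{eq:bound}, whose right-hand side tends to $0$.
\end{proof}

\begin{rem}[Extinction case]
  The case $a_t=0$ is immediate, as noted in~\cite{adh}. For $F\geq0$,
  by~\eqref{eq:girsanov} and (P4), the quantity
  $\N^\theta[F(\ct_s)\ind_{\{Z_t=0\}}]$ equals
  $\N^{|\theta|}[F(\ct_s)\ind_{\{H(\ct)<t\}}]$, which increases to
  $\N^{|\theta|}[F(\ct_s)]$.
\end{rem}

\subsection{Unbounded functions}

Theorems~5.13 and~5.14 of~\cite{adh} are worded for non-negative
measurable $F$. They are deduced there from Propositions~3.4 and~3.5,
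which assume boundedness, and some such assumption is needed. The next
result says exactly which unbounded functions are allowed.
Remark~\ref{rem:example} shows that the excluded case does occur.

\begin{prop}[Unbounded functions]
  \label{prop:unbounded}
  Let $F\geq0$ be measurable, and set
  $\Phi(\gamma)=\E[F(\ct_s^{\gamma,|\theta|})]$. The
  limit~\eqref{eq:main} holds for all positive functions $a$
  satisfying~\eqref{eq:regime} if and only if $\Phi(\alpha)=+\infty$ or
  $\Phi(\gamma)<+\infty$ for some $\gamma>\alpha$.
\end{prop}

\begin{proof}
  Again take $\theta\geq0$, and set
  $I_t=\N^\theta[F(\ct_s)\,|\,Z_t=a_t]$. Applying Theorem~\ref{theo:main}
  to $F\wedge m$ and letting $m\to\infty$ gives
  $\liminf I_t\geq\Phi(\alpha)$. This settles the case
  $\Phi(\alpha)=+\infty$.

  By~\eqref{eq:poisson}, $\expp{\gamma/c_s}\Phi(\gamma)$ is a power
  series in $\gamma$ with coefficients in $[0,+\infty]$. If it is finite
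  at some $\gamma>\alpha$, then $\Phi$ is continuous at $\alpha$. In this
  case~\eqref{eq:exact} and~\eqref{eq:reach} give
  $I_t\leq\Phi(\alpha_t)/\P^{\alpha_t}(H(\cs)<t)\to\Phi(\alpha)$.

  In the remaining case, $\Phi(\alpha)$ is finite and
  $\Phi(\alpha+1/n)=+\infty$ for all $n\geq1$. By monotone convergence,
  there are times $t_n>s$ increasing to infinity such that
  $\E^{\alpha+1/n}[F(\cs_s)\ind_{\{H(\cs)<t_n\}}]\geq n$. Choose $a_t$ so
  that $\alpha_t=\alpha+1/n$ for $t\in[t_n,t_{n+1})$.
  Then~\eqref{eq:regime} holds, but $I_t\geq n$ on this interval
  by~\eqref{eq:exact}.
\end{proof}

\section{The $n$-leaves decomposition and the $h$-transform}
\label{sec:compl}

Formula~\eqref{eq:R} also yields the two intermediate results
of~\cite{adh}. The definitions of $\cs$, $\P_\bh$ and $\mu_k$ in
Section~\ref{sec:def-backbone} make sense for $\theta<0$ too, with $\cs$
locally compact. Under $\mu_{n-1}$, let $\bv=(v_1,\ldots,v_n)$ be the
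ends of the $n$ lines, listed in uniformly random order.

\begin{cor}[$n$-leaves decomposition]
  \label{cor:leaves}
  Let $\theta\in\R$, $s>0$ and $n\geq1$. For every non-negative
  measurable function $G$ of a rooted tree with $n$ distinguished
  vertices, we have:
  \begin{equation}
    \label{eq:leaves}
    \N^\theta\Bigl[\int\Lambda_s^{\otimes n}(\rd\bv)\,G(\ct,\bv)\Bigr]
    =n!\,(n-1)!\,\expp{-2\beta\theta sn}\,
    \mu_{n-1}\bigl[G(\cs,\bv)\bigr].
  \end{equation}
\end{cor}

When $\mu_{n-1}$ is normalized to a probability measure, the constant
becomes $n!\,\tilde c_s^{\,1-n}\expp{-2\beta\theta s}$. This
is~\cite[Theorem~5.10]{adh}, except that we list the leaves in random
rather than planar order, since the measure on the left-hand side is
symmetric in $v_1,\ldots,v_n$.

\begin{proof}
  First let $\theta\geq0$ and $t>s$. In the proof of
  Theorem~\ref{theo:exact}, the tree $\cR$ is $\ct$ without its $K+1$
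  subtrees above level $s$ which reach level $t$, and the ends of the
  lines are the roots of these subtrees. That proof gives~\eqref{eq:R}
  also when the ends are distinguished in random order. By~(P5), given
  $\ct_s$, these roots form a Poisson point measure with intensity
  $c_{t-s}\Lambda_s$, independent of the other subtrees. Its probability
  of being empty, $\expp{-c_{t-s}Z_s}$, is the conditional probability of
  $\{H(\ct)<t\}$. So for $k=n-1$ the left-hand side of~\eqref{eq:R}
  equals:
  \[
    \frac{c_{t-s}^{\,n}}{n!}\,
    \N^\theta\Bigl[\int\Lambda_s^{\otimes n}(\rd\bv)\,G(\ct,\bv)\,
    \ind_{\{H(\ct)<t\}}\Bigr].
  \]
  Since
  $\tilde c_{t-s}\expp{-2\beta\theta t}=c_{t-s}\expp{-2\beta\theta s}$,
  the factor $c_{t-s}^{\,n}$ cancels. Letting $t\to\infty$
  gives~\eqref{eq:leaves}.

  Now let $\theta>0$; we deduce the formula for $-\theta$. Let
  $L=\sum_{i=0}^{n-1}(s-h_i)$ be the length of the backbone. The
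  right-hand side of~\eqref{eq:leaves} is:
  \[
    n!\,(n-1)!\,\beta^{n-1}\int_{\Delta_{n-1}}\rd\bh\,
    \expp{-2\beta\theta L}\,\E_\bh\bigl[G(\cs,\bv)\bigr].
  \]
  By a monotone class argument we may assume that $G$ depends only on the
  pointed tree below some level $t>s$. Apply~\eqref{eq:leaves} to
  $G\,\expp{2\theta Z_t}$. On the left, $\N^\theta$ becomes
  $\N^{-\theta}$ by~\eqref{eq:girsanov}. On the right, $Z_t$ is a sum
  over the bushes, and $\N^\theta[\expp{2\theta Z_r}-1]=2\theta$ for all
  $r>0$ by~(P4). By the exponential formula for Poisson point measures,
  the weight $\expp{2\theta Z_t}$ replaces $\N^\theta$ by $\N^{-\theta}$
  in the intensity of the bushes cut at level $t$, and produces a factor
  $\expp{4\beta\theta L}$. This turns $\expp{-2\beta\theta L}$ into
  $\expp{2\beta\theta L}$, as required.
\end{proof}

Set $\Bz(y)=\sum_{k\geq0}y^k/(k!\,(k+1)!)$. The next result
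is~\cite[Proposition~5.11]{adh}.

\begin{cor}[$h$-transform]
  \label{cor:h}
  Let $\theta,\alpha\geq0$ and $s>0$, and set
  $Y=\expp{2\beta\theta s}Z_s$. For every non-negative measurable
  function $F$ on $\T$, we have:
  \[
    \E\bigl[F(\ct_s^{\alpha,\theta})\bigr]
    =\N^\theta\bigl[F(\ct_s)\,\expp{-\alpha/c_s}\,Y\,\Bz(\alpha Y)\bigr].
  \]
\end{cor}

\begin{proof}
  By~\eqref{eq:leaves}, we have
  $\mu_k[F(\cs_s)]=\N^\theta[F(\ct_s)\,Y^{k+1}]/(k!\,(k+1)!)$. Insert
  this in~\eqref{eq:poisson}.
\end{proof}

\begin{rem}[An unbounded function for which the limit fails]
  \label{rem:example}
  Let $\theta,\alpha\geq0$. By Corollary~\ref{cor:h}, the population size
  of $\ct^{\gamma,\theta}$ at level $s$ has density
  $p_\gamma(x)=q_s(x)\,\expp{-\gamma/c_s}\,y\,\Bz(\gamma y)$, where
  $y=\expp{2\beta\theta s}x$. Consider the function:
  \[
    F=\frac{\ind_{\{Z_s>0\}}}{(1+Z_s)^2\,p_\alpha(Z_s)}\cdot
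  \]
  Then $\Phi(\alpha)=1$. Since $\log\Bz(y)\sim2\sqrt y$ at infinity, the
  ratio $p_\gamma/p_\alpha$ grows faster than any power when
  $\gamma>\alpha$, so $\Phi(\gamma)=+\infty$. By
  Proposition~\ref{prop:unbounded}, the limit~\eqref{eq:main} fails for
  this $F$ and some function $a$ satisfying~\eqref{eq:regime}.
\end{rem}

\section*{Index of notation}

\begin{itemize}[leftmargin=*]
\item $T_s$, $H$, $\length$: tree cut at level $s$, height, length
  measure.
\item $\N^\theta$, $\Q_t$: excursion measure, and its conditioning on
  reaching level $t$.
\item $Z_t$, $\Lambda_t$: population size and local time measure at level
  $t$.
\item $c_t$, $\tilde c_t$: mass of $\{H(\ct)\geq t\}$, and rate of $Z_t$
  under $\Q_t$.
\item $\ct^{\alpha,\theta}$, $\cs$: decorated backbone, and the part of
  its backbone below level $s$ with the bushes grafted there.
\item $\P^\alpha$, $\P_\bh$, $\mu_k$: law of $\cs$, its law for fixed
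  branching levels, and the coefficient of $\alpha^k$
  in~\eqref{eq:poisson}.
\end{itemize}

\end{document}
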